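\documentclass[12pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\nd}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{The multiplication table with shifted rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any $n$ arithmetic progressions of length $n$ with distinct differences cover $\gg n^2/(\log n)^C$ points, where $C$ is an absolute constant. Gilboa and Pinchasi had obtained the lower bound $n^{2-\eps}$, and had observed that the multiplication table loses a power of $\log n$. Our result shows that a power of $\log n$ is the true size of the loss, however the progressions are placed. The main tool is a lower bound sieve for arbitrary residue classes in an interval that is not much longer than the number of classes. In the other direction, we give a construction showing that $C$ cannot be smaller than $1$.
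\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For integers $n,\ell\geq2$, let $u_\ell(n)$ be the least possible size of a union of $n$ progressions
\[
P_a=\{x_a+jd_a:0\leq j<\ell\}\qquad(a=1,\dots,n),
\]
where the $x_a$ are arbitrary real numbers and the $d_a$ are distinct positive real numbers. Trivially, $u_\ell(n)\leq n\ell$.

The choice $\ell=n$ and $x_a=d_a=a$ gives the $n\times n$ multiplication table. Erd\H os showed in 1955 that this table has $o(n^2)$ distinct entries, and Ford~\cite[2008]{Ford} found the order of magnitude of their number. His theorem gives
\begin{equation}\label{eq:ford}
u_n(n)\ll\frac{n^2}{(\log n)^{\delta}(\log\log n)^{3/2}},\qquad \delta=0.086\ldots.
\end{equation}

The problem of how much more can be saved by changing the differences and shifting the rows was studied by Gilboa and Pinchasi~\cite[2014]{GP}. They proved that $u_n(n)\gg_\eps n^{2-\eps}$ by bounding the pairwise intersections of the progressions, which leads to a GCD sum. With the sharp estimate for GCD sums due to de la Bret\`eche and Tenenbaum~\cite[2019]{BT}, their argument gives
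\begin{equation}\label{eq:old}
u_n(n)\geq n^2\exp\left(-(2\sqrt2+o(1))\sqrt{\frac{\log n\,\log\log\log n}{\log\log n}}\right),
\end{equation}
and we know of no better bound in the literature. This leaves open whether $n^2/u_n(n)$ is bounded by a power of $\log n$, as it is for the multiplication table. Our main result shows that it is.

\begin{thm}\label{thm:lower}
There is an absolute constant $C$ such that, for all $\ell\geq n\geq2$,
\[
u_\ell(n)\gg\frac{n\ell}{(\log n)^C}.
\]
In particular, $u_n(n)\gg n^2/(\log n)^C$.
\end{thm}

\begin{rem}
Nothing is assumed about the sizes of the differences, and the progressions need not lie in a common interval.
\end{rem}

One may then ask whether the multiplication table is close to extremal on the logarithmic scale. It is not: the exponent $\delta$ in~\eqref{eq:ford} can be raised to $1-o(1)$.

\begin{thm}\label{thm:upper}
For all large $n$ and all $\ell\geq n$,
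\[
u_\ell(n)\leq\frac{n\ell}{\log n}\exp\left(3\sqrt{\log\log n\,\log\log\log n}\right).
\]
\end{thm}

\subsection{Consequences and open questions}

\subsubsection*{Disjoint representatives and multiples}

Theorem~\ref{thm:lower} applies to every subfamily of a given family of progressions. Hall's marriage theorem therefore gives the first of the following statements. The second is the case of the theorem in which $d_a$ divides $x_a$.

\begin{cor}
There are absolute constants $c,C>0$ such that the following hold for $n\geq2$.
\begin{enumerate}
\item Any $n$ progressions of length $n$ with distinct differences have pairwise disjoint subsets, each of size $\lfloor cn/(\log n)^C\rfloor$.
\item If $d_1<\dots<d_n$ are positive integers, then among any $nd_n$ consecutive integers at least $cn^2/(\log n)^C$ are divisible by some $d_a$.
\end{enumerate}
\end{cor}

\subsubsection*{Shorter progressions}

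Some lower bound on $\ell$ is needed in Theorem~\ref{thm:lower}. For fixed large $\ell$, Green and Ruzsa~\cite{GR} showed that $u_\ell(n)\ll_\ell n^{1-c/\log\log\ell}$, and the correct exponent in that range is the subject of the arithmetic Kakeya conjecture. For recent estimates on progressions confined to an interval, see Chen and Korsky~\cite{CK}. Our method gives nothing new when $\ell\leq n^{1-\eps}$.

\subsubsection*{The exponent of the logarithm}

We do not determine the best value of $C$, and the value given by our proof is large. We expect that Theorem~\ref{thm:upper} has the right exponent.

\begin{conj}
As $n\to\infty$, we have $u_n(n)=n^2/(\log n)^{1+o(1)}$.
\end{conj}

One obstacle is particular to the symmetric case $\ell=n$. Any two progressions can meet in a single point, and there may be about $n^2$ such meetings, which is more than the conjectured size of the union. We deal with them by discarding most of the progressions, and this alone costs a power of $\log n$.

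\section{Proof of Theorem~\ref{thm:lower}}

\subsection{Strategy of the proof}

We apply the Cauchy--Schwarz inequality to subsets $P_a^*\subset P_a$ that overlap much less than the progressions themselves. If all progressions start at $0$, the natural choice is to remove the indices $j$ that have a small prime factor. What remains of the overlap is then a GCD sum over numbers with only large prime factors. This scheme is used in metric Diophantine approximation by Aistleitner, El-Baz and Munsch~\cite{AEM} and by Hauke-Treuer and Munsch~\cite{HM}.

For arbitrary starting points, there is no distinguished residue class to remove. Instead, we put the progressions into groups whose differences agree away from a set $\cP$ of sifting primes, and we sift each progression by the earlier members of its group. Over a full period, a large part survives. This is a form of Rogers' theorem~\cite[Chapter~V]{HR}, which says that residue classes with given moduli cover least when they all contain $0$.

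Our progressions are far shorter than a period, and this causes two difficulties. First, an intersection $P_a\cap P_b$ may be too short for any equidistribution. We overcome this by declaring a random set of congruence conditions to be satisfied in advance, so that the averaging in the overlap estimate is over this random set. Second, we must show that many points of each progression survive. For this we use the spread lemma to discard the residue classes that contribute most to the first moment, and we treat the others with a weight of Selberg type. The spread lemma was applied to residue classes in~\cite{Ho}. The principle that random noise makes a function accessible to low-order equidistribution is familiar from the theory of pseudorandomness; see~\cite{HLV}.

\subsection{Random models}

We assume throughout that $n$ is large and $\ell\geq n$. Let $B\geq1$ be an absolute constant, to be fixed in Section~\ref{sec:finish}. Implied constants do not depend on $B$ unless indicated. Put
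\[
\sigma=\log\log n,\qquad \eps=\frac1\sigma,\qquad \Lambda=\exp(B\sigma^2\log\sigma),\qquad y=n^{1/(800B\sigma^2)},
\]
and let $\cP$ be the set of primes in $(\sigma^2,y]$. On integers composed of these primes, define a completely multiplicative function by
\[
\theta(p)=\begin{cases}2&\text{if }p\leq n^{1/\sigma^3},\\ \lceil\sqrt\sigma\,\rceil&\text{if }p>n^{1/\sigma^3}.\end{cases}
\]
Mertens' theorem gives
\begin{equation}\label{eq:mertens}
\sum_{p\in\cP}\frac1p\leq\sigma,\qquad\sum_{p\in\cP}\frac{\theta(p)}p\leq(2+o(1))\sigma.
\end{equation}
Also $\log p/\log\theta(p)\leq2\log y/\log\sigma$ for every $p\in\cP$, so that
\begin{equation}\label{eq:level}
\theta(q)\leq\Lambda^{20}\quad\Longrightarrow\quad q\leq n^{1/20}.
\end{equation}

A \emph{class} is a residue class $T\subset\Z$ whose modulus $h_T$ is composed of primes in $\cP$. We allow $h_T=1$. A \emph{node at $p$} is a class modulo $p^v$ with $v\geq1$. Under inclusion, the nodes at $p$ form a $p$-ary tree, to which we add the root $\Z$. We write $\nd(T)$ for the set of the $\Omega(h_T)$ nodes that contain $T$, and $\nd(z)$ for the set of nodes that contain an integer $z$. A class $T$ is \emph{open in} a set of nodes $X$ if $\nd(T)\subset X$.

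A random set of nodes has \emph{density $\pi$} if its parts at different primes are independent, and each class modulo $p^v$ is open with probability $\pi(p)^v$. We extend $\pi$ completely multiplicatively. Two examples will be used.
\begin{itemize}
\item The set $X_L$ contains each node at $p$ independently with probability $L/p$.
\item To form $Y$, the root and every node at $p$ make $2\theta(p)$ picks among their $p$ children. All picks are uniform and independent, and $Y$ is the set of nodes that are picked.
\end{itemize}
For a function $\pi$ from a finite set of primes to $(0,1)$, let $Z_\pi$ be the random integer composed of those primes that has independent valuations and satisfies $\PP(d\mid Z_\pi)=\pi(d)$.

The first lemma extends Rogers' theorem, and is proved in the same way, one prime at a time.

\begin{lem}\label{lem:compare}
Let $X$ have density $\pi$, let $\cT$ be a finite family of classes, and let $\phi$ be convex. Then
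\[
\E\,\phi\big(\#\{T\in\cT:T\text{ is open in }X\}\big)\leq\E\,\phi\big(\#\{T\in\cT:h_T\mid Z_\pi\}\big).
\]
In particular, some $T$ is open with probability at least $\PP(h_T\mid Z_\pi\text{ for some }T\in\cT)$.
\end{lem}

\begin{proof}
For events $E_i$ and real $t$, maximising over events $G$ gives
\[
\E\Big(\sum_i\one_{E_i}-t\Big)_+=\max_G\Big(\sum_i\PP(E_i\cap G)-t\,\PP(G)\Big)\leq\max_{0\leq\gamma\leq1}\Big(\sum_i\min\{\PP(E_i),\gamma\}-t\gamma\Big).
\]
Equality holds when the $E_i$ are nested. So, among events with given probabilities, nested events maximise $\E\,\phi(\sum_i\one_{E_i})$.

Now fix $p$ and condition on everything at the other primes. For each $T$, replace the event that its nodes at $p$ lie in $X$ by the event $v_p(h_T)\leq v_p(Z_\pi)$. The new events are nested and have the same probabilities, so the expectation does not decrease. Repeating this for every $p$ proves the inequality. For the last statement, take $\phi(x)=-\min\{x,1\}$.
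\end{proof}

The second lemma is a moment inequality for sums with few terms. For $\rho=2$ and $\pi(p)=1/p$, it is a bound for GCD sums, related to those in~\cite{HM,LR}. Its proof is in Appendix~\ref{sec:moment}.

\begin{lem}\label{lem:moment}
Let $1<\rho\leq2$ and $0<\eta\leq\min\{\rho-1,10^{-5}\}$. Let $0<\pi(p)\leq1/2$ on a finite set of primes, and put
\[
\gamma_p=\begin{cases}\pi(p)^{1/\rho}&\text{if }\pi(p)^{1/\rho}>\eta^3,\\[1mm] \pi(p)\Big(1+\dfrac1{\eta\log(1/\pi(p))}\Big)^{\rho-1}&\text{otherwise.}\end{cases}
\]
If $c_d\geq0$ is supported on at most $n$ integers composed of these primes, then
\[
\E\Big(\sum_{d\mid Z_\pi}c_d\,\pi(d)^{-1/\rho}\Big)^\rho\leq n^\eta\exp\Big(O\Big(\sum_p\gamma_p\Big)\Big)\sum_dc_d^\rho.
\]
\end{lem}

\subsection{A sieve for arbitrary residue classes}

Write $I=\{0,\dots,\ell-1\}$. We need the spread lemma of Frankston, Kahn, Narayanan and Park~\cite{FKNP}, which sharpens a result of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}.

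\begin{lem}[Spread lemma]\label{lem:spread}
There is an absolute constant $K_0\geq1$ with the following property. Let $w\geq2$ and $x>0$. Let $S$ be a random subset of a finite set $V$ such that $|S|\leq w$ and $\PP(A\subset S)\leq x^{|A|}$ for all $A\subset V$. Select each element of $V$ independently with probability $\min\{1,K_0x\log w\}$. Then, with probability at least $1/2$, the selected set contains a possible value of $S$.
\end{lem}

Put $K=2K_0$, $L_1=4K\log\sigma+1$ and $L_2=2K\sigma$.

\begin{cor}\label{cor:spread}
Let $2\leq w\leq2\log n$, and let $\cT$ be a finite family of classes with $h_T\leq\ell$ and $\Omega(h_T)\leq w$. Then the proportion of $I$ covered by $\cT$ is at most
\[
6\,\PP(\text{some }T\in\cT\text{ is open in }X_{K\log w}).
\]
\end{cor}

\begin{proof}
Let $\alpha>0$ be the proportion. Choose a covered $j\in I$ uniformly, choose $T\in\cT$ containing it, and put $S=\nd(T)$. Let $A$ be a non-empty subset of a possible value of $S$, and write $p_\nu$ for the prime of a node $\nu$. The nodes in $A$ intersect in a class whose modulus $h$ satisfies $\prod_{\nu\in A}p_\nu\leq h\leq\ell$. This class has at most $2\ell/h$ elements in $I$, so
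\[
\PP(A\subset S)\leq\frac2\alpha\prod_{\nu\in A}\frac1{p_\nu}.
\]
Take $M=\lceil2/\alpha\rceil\leq3/\alpha$ disjoint copies of the finite set of nodes involved, and place $S$ in a random copy. Then replace each node at $p$ by $\lceil y/p\rceil$ twins, and replace the elements of $S$ by independent random twins. The resulting random set satisfies the hypothesis of Lemma~\ref{lem:spread} with $x=1/y$. A node at $p$ has a selected twin with probability at most $K(\log w)/p$. A union bound over the copies shows that the probability in the statement is at least $1/(2M)\geq\alpha/6$.
\end{proof}

For a finite family of classes, let $\beta(\cT)$ be the probability that none of its members is open in $Y$. The next lemma constructs the sieve weight. Means of periodic functions are taken over a full period, and $e(x)=e^{2\pi ix}$.

\begin{lem}\label{lem:weight}
For every finite family $\cT$ of classes, there is a real function
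\[
Q(j)=\sum_{\theta(q)\leq\Lambda^{20}}\ \sum_{\substack{r\bmod q\\(r,q)=1}}c(r/q)\,e(rj/q),\qquad|c(r/q)|\leq1,
\]
with mean $\beta(\cT)$ and mean square at most $\beta(\cT)$, whose mean square on each $T\in\cT$ is at most $\theta(h_T)^5\Lambda^{-20}$.
\end{lem}

\begin{proof}
Let $M$ be the least common multiple of the moduli. In each tree, walk down from the root, always following one of the $2\theta(p)$ picks of the current node, chosen uniformly. These walks determine a uniformly distributed residue $\xi\bmod M$. Define
\[
f(j)=\PP(\text{no }T\in\cT\text{ is open in }Y\mid\xi\equiv j\bmod M).
\]
Then $0\leq f\leq1$, and $f$ has mean $\beta(\cT)$. A class of $\cT$ that contains $\xi$ is open, so $f$ vanishes on every $T\in\cT$. Let $f_q$ be the part of the Fourier series of $f$ with exact denominator $q$, and put $Q=\sum_{\theta(q)\leq\Lambda^{20}}f_q$. Only the last assertion of the lemma remains to be proved.

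We first show that
\begin{equation}\label{eq:decay}
\sum_q\theta(q)\|f_q\|_2^2\leq1.
\end{equation}
For $\alpha\in M^{-1}\Z/\Z$, let $\phi_\alpha$ be the conditional expectation of $e(\alpha\xi)$ given all the picks. If $\xi'$ comes from a second, independent set of walks along the same picks, then
\[
\E\,\phi_\alpha\overline{\phi_{\alpha'}}=\E\,e(\alpha\xi-\alpha'\xi').
\]
This vanishes for $\alpha\neq\alpha'$, by translation invariance. For $\alpha=\alpha'$, it factors over the primes. If $\alpha$ has denominator $p^v$, it equals the probability that the two walks are at the same node at depth $v-1$ and follow the same pick there. Indeed, in every other case their $v$th digits are independent and uniform. At each step the walks stay together with probability at most $1/(2\theta(p))+1/p\leq1/\theta(p)$. Hence $\E|\phi_\alpha|^2\leq1/\theta(q)$ when $\alpha$ has denominator $q$. Finally, $\widehat f(\alpha)$ is the inner product of an indicator function of the picks with $\phi_\alpha$, so Bessel's inequality gives~\eqref{eq:decay}.

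For $k\mid M$ and $x\in\Z$, the function $f^{(k)}(j)=f(x+kj)$ also satisfies~\eqref{eq:decay}. To see this, condition on $\xi\equiv x\bmod k$. The picks at and below the nodes reached so far are still independent and uniform, so the same argument applies to the remainder of the walks.

Now let $T=x+h\Z$ belong to $\cT$. If $E_k$ denotes averaging over classes modulo $k$, then $f_q=\sum_{k\mid q}\mu(q/k)E_kf$. Write $g=(q,h)$ and $q=gq'$. Write $g=g_1g_2$, where $g_2$ is the largest divisor of $g$ coprime to $q'$. Then
\[
f_q=\sum_{k_2\mid g_2}\mu(g_2/k_2)\sum_{k'\mid q'}\mu(q'/k')E_{g_1k_2k'}f.
\]
With $k=g_1k_2$, the inner sum at the point $x+kj$ is $(f^{(k)})_{q'}(j)$. Moreover $(h/k,q')=1$, because $v_p(g_1)=v_p(h)$ for $p\mid q'$. Since $f$ vanishes on $T$, we obtain
\[
-Q(x+hj)=\sum_{g\mid h}\sum_{k\mid g}\sum_{q'}c(g,k,q')\,(f^{(k)})_{q'}(hj/k).
\]
Here $|c(g,k,q')|\leq1$, and the coefficient is zero unless $(h/k,q')=1$ and $\theta(q')>\Lambda^{20}/\theta(h)$. For fixed $g$ and $k$, the terms are orthogonal functions of $j$, and the dilation by $h/k$ preserves their norms. By~\eqref{eq:decay} for $f^{(k)}$, the innermost sum has mean square at most $\theta(h)\Lambda^{-20}$. There are at most $4^{\Omega(h)}\leq\theta(h)^2$ pairs $(g,k)$, and the triangle inequality completes the proof.
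\end{proof}

\begin{prop}[Lower bound sieve]\label{prop:sieve}
Let $\cT$ be a finite family of classes, and put
\[
F(X)=\sum_{T\in\cT}\theta(h_T)\,\one[T\text{ is open in }X].
\]
Then the proportion of $I$ that is not covered by $\cT$ is at least
\[
\frac{\beta(\cT)}2-\frac{2|\cT|}n-O\Big(\Lambda^{-1}+\Lambda^{-\eps}\,\E F(X_{L_1})^\eps+2^{-\sigma^3}\,\E F(X_{L_2})^\eps\Big).
\]
\end{prop}

\begin{proof}
We discard four kinds of classes in turn, and bound the proportion of $I$ covered by each kind. The function $F$ always refers to the original family.
\begin{enumerate}
\item The classes with $h_T>n$ cover at most $2|\cT|/n$.
\item If a class with $\Omega(h_T)>\sigma^4$ is open in $X$, then $F(X)\geq2^{\sigma^4}$. By Corollary~\ref{cor:spread} with $w=2\log n$ and Markov's inequality, such classes cover at most $6\cdot2^{-\sigma^3}\E F(X_{L_2})^\eps$.
\item Call $T$ \emph{crowded} if $\PP(F(X_1\cup\nd(T))>\Lambda)>1/2$. Adding an independent copy of $X_1$ to $X_{L_1-1}$ shows that
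\[
\PP(\text{a crowded class is open in }X_{L_1-1})\leq2\,\PP(F(X_{L_1})>\Lambda).
\]
By Corollary~\ref{cor:spread} with $w=\sigma^4$, the remaining crowded classes cover at most $12\Lambda^{-\eps}\E F(X_{L_1})^\eps$.
\item A class $T$ is open in $X_1$ with probability $1/h_T$. Therefore
\begin{equation}\label{eq:mass}
\sum_{T\text{ not crowded}}\frac{\theta(h_T)}{h_T}\leq2\,\E\big(F(X_1)\one[F(X_1)\leq\Lambda]\big)\leq2\Lambda.
\end{equation}
So the remaining classes with $\theta(h_T)>\Lambda^2$ cover at most $4/\Lambda$.
\end{enumerate}

Let $\cT'$ be the family that is left, let $V$ be its union, and put $\beta=\beta(\cT')\geq\beta(\cT)$. We may assume that $\beta\geq1/\Lambda$. Let $Q$ be the weight given by Lemma~\ref{lem:weight} for $\cT'$. By~\eqref{eq:level}, the denominators in $Q$ and the moduli in $\cT'$ are at most $D=n^{1/20}$. Summing geometric series, we see that the averages over $I$ of $Q$, $Q^2$ and $Q^2\one_T$ differ from their means by $O(D^7/\ell)$. There are at most $D^2$ distinct classes in $\cT'$, and $\Lambda=n^{o(1)}$. So~\eqref{eq:mass} gives
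\[
\frac1\ell\sum_{j\in I\cap V}Q(j)^2\leq\sum_{T\in\cT'}\frac{\Lambda^{-10}}{h_T}+O(n^{-1/2})\ll\Lambda^{-9}.
\]
Consequently,
\[
\frac1\ell\sum_{j\in I\setminus V}Q(j)=\beta+O(\Lambda^{-4}),\qquad\frac1\ell\sum_{j\in I}Q(j)^2\leq\beta+O(\Lambda^{-4}).
\]
The Cauchy--Schwarz inequality now yields $|I\setminus V|\geq\beta\ell/2$.
\end{proof}

\subsection{The sifted progressions and their overlaps}

Let $n$ progressions be given. We may assume that the $x_a$ and $d_a$ are integers. Indeed, choose a $\Q$-linear map from their span to $\Q$ that is injective on the finite set consisting of all terms and all $\pm d_a$. Then reverse progressions where necessary, and clear denominators. With $h_{ab}=d_b/(d_a,d_b)$, we have, as in~\cite{GP},
\begin{equation}\label{eq:trivial}
|P_a\cap P_b|\leq1+\frac\ell{\max\{h_{ab},h_{ba}\}}.
\end{equation}

Write $d_a=r_am_a$, where $r_a$ is composed of primes in $\cP$ and $m_a$ has no prime factor in $\cP$. For $i=1,2$, put
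\[
\pi_i(p)=\frac{1+L_i\theta(p)}p\ll\sigma^{-1/2},\qquad t_i(a)=\Big\lfloor\log\frac1{\pi_i(r_a)}\Big\rfloor.
\]
By the pigeonhole principle, we can choose
\[
N=\lfloor n/(\log n)^7\rfloor
\]
of the progressions on which $t_1$ and $t_2$ are constant modulo $\lceil\log n\rceil+1$. We discard the others.

Put $a$ and $b$ in the same \emph{block} if $t_i(a)=t_i(b)$ for $i=1,2$, and $v_p(d_a)=v_p(d_b)$ for all primes $p>n$. Since $1/p\leq\pi_i(p)\leq1$, we have
\begin{equation}\label{eq:blocks}
\max\{h_{ab},h_{ba}\}>n\quad\text{whenever $a$ and $b$ lie in different blocks.}
\end{equation}
Divide each block into \emph{groups} according to the value of $m_a$, and write $m_G$ for this value on a group $G$. Within a group, the numbers $r_a$ are distinct.

Let $W$ be a copy of $X_1$ that is independent of $Y$. The set $W\cup Y$ has density
\[
\pi_0(p)=1-(1-1/p)^{1+2\theta(p)}.
\]
Order each group so that $\pi_0(r_a)$ is non-decreasing, and write $b\prec a$ if $b$ precedes $a$ in the same group. Put $\nd_a=\nd(x_a+r_a\Z)$, and say that $a$ is open in $X$ if $\nd_a\subset X$. The sifted progressions are the random sets
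\[
P_a^*=\{z\in P_a:\text{no }b\prec a\text{ is open in }\nd(z)\cup W\}.
\]

\begin{lem}[Overlap estimate]\label{lem:overlap}
We have
\[
\E\sum_{a,b}|P_a^*\cap P_b^*|\leq N\ell\,(\log n)^{O(B)}.
\]
\end{lem}

\begin{proof}
By~\eqref{eq:trivial}, the pairs with $\max\{h_{ab},h_{ba}\}>n$ contribute at most $2N\ell$. By~\eqref{eq:blocks}, every other pair lies in a single block. For groups $G$ and $H$ in one block, let $S(G,H)$ be the contribution of the remaining pairs in $G\times H$.

Take such a pair $(a,b)$ with $P_a\cap P_b\neq\emptyset$. Then $|P_a\cap P_b|\leq2\ell/h_{ab}$. For each $p\in\cP$, the set $\nd_b\setminus\nd_a$ has exactly $v_p(h_{ab})$ nodes at $p$. Hence
\[
\frac1{h_{ab}}=\frac{(m_G,m_H)}{m_H}\,\PP(\nd_b\setminus\nd_a\subset W).
\]
If $P_a^*\cap P_b^*\neq\emptyset$, then no $b'\prec b$ is open in $\nd_a\cup\nd_b\cup W$. The latter event is independent of $W\cap\nd_b$. It follows that
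\[
\E|P_a^*\cap P_b^*|\leq2\ell\,\frac{(m_G,m_H)}{m_H}\,\PP(b\text{ is the first member of $H$ open in }\nd_a\cup W).
\]
For fixed $a$, the events on the right are disjoint. Thus $S(G,H)\leq2\ell|G|(m_G,m_H)/m_H$. Since $S$ is symmetric, taking a geometric mean gives
\[
S(G,H)\leq2\ell\sqrt{|G||H|}\,\frac{(m_G,m_H)}{\sqrt{m_Gm_H}}.
\]

Within one block, the numbers $m_G$ are distinct. After division by a common factor, they are composed of primes in $[2,\sigma^2]\cup(y,n]$. Apply Lemma~\ref{lem:moment} to these primes, with $\rho=2$, $\pi(p)=1/p$, $\eta=\sigma/\log n$ and $c_{m_G}=\sqrt{|G|}$. Here
\[
\sum_p\gamma_p\leq\sum_{p\leq\sigma^2}\frac1{\sqrt p}+\sum_{y<p\leq n}\Big(\frac1p+\frac1{\eta\,p\log p}\Big)\ll\sigma+\frac1{\eta\log y}\ll B\sigma.
\]
On expanding the square in the lemma, we obtain
\[
\sum_{G,H}\sqrt{|G||H|}\,\frac{(m_G,m_H)}{\sqrt{m_Gm_H}}\leq e^{O(B\sigma)}\sum_G|G|.
\]
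Summing over the blocks proves the claim.
\end{proof}

\subsection{Completing the proof}\label{sec:finish}

It remains to show that the sifted progressions are large.

\begin{lem}\label{lem:size}
If $B$ is a sufficiently large absolute constant, then
\[
\E\sum_a|P_a^*|\geq\frac{N\ell}{3(\log n)^6}.
\]
\end{lem}

\begin{proof}
Fix a group $G$. For $a\in G$ and $b\prec a$, put
\[
T_{ab}=\{j\in\Z:x_a+jd_a\text{ lies in every node of }\nd_b\setminus W\}.
\]
This set is either empty or a class, and it does not depend on $W\cap\nd_a$. Let $\cT_a$ be the family of the non-empty sets $T_{ab}$. Then $|P_a^*|$ is the number of $j\in I$ not covered by $\cT_a$. We apply Proposition~\ref{prop:sieve} to $\cT_a$, writing $F_a$ for its counting function, and average over $W$ and $a$.

At each $p\in\cP$, the map $j\mapsto x_a+jd_a$ identifies the nodes in the variable $j$ with the nodes strictly below $x_a+p^{v_p(d_a)}\Z$. Under this identification,
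\begin{equation}\label{eq:lift}
T_{ab}\text{ is open in }X\quad\Longrightarrow\quad b\text{ is open in }\nd_a\cup W\cup X.
\end{equation}

\medskip\noindent\emph{The main term.}
Let $A_a$ be the event that $a$ is the first member of $G$ open in $W\cup Y$. The event that $a$ is open in $W\cup Y$ has probability $\pi_0(r_a)$. It is independent of $W\setminus\nd_a$ and of the picks that determine $Y$ in the variable $j$. So~\eqref{eq:lift} gives $\PP(A_a)\leq\pi_0(r_a)\,\E\beta(\cT_a)$. By our choice of ordering,
\[
\sum_{a\in G}\E\beta(\cT_a)\geq\sum_{a\in G}\frac{\PP(A_a)}{\pi_0(r_a)}=\E\max\Big\{\frac1{\pi_0(r_a)}:a\in G\text{ is open in }W\cup Y\Big\},
\]
where an empty maximum is $0$. Apply the last statement of Lemma~\ref{lem:compare} to each level set of the maximum. This shows that the expectation does not increase when ``$a$ is open'' is replaced by $r_a\mid Z_{\pi_0}$. As the $r_a$ are distinct, we deduce from~\eqref{eq:mertens} that
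\begin{equation}\label{eq:main}
\sum_{a\in G}\E\beta(\cT_a)\geq\sum_{a\in G}\frac{\PP(Z_{\pi_0}=r_a)}{\pi_0(r_a)}=|G|\prod_{p\in\cP}\Big(1-\frac1p\Big)^{1+2\theta(p)}\geq\frac{|G|}{(\log n)^6}.
\end{equation}

\medskip\noindent\emph{The error terms.}
Let $i\in\{1,2\}$, and let $R(X)$ be the number of members of $G$ open in $X$. We can generate $X_{L_i}$ in two steps. First take a set $X'$ that contains each node at $p$ independently with probability $L_i\theta(p)/p$. Then keep each of its nodes with probability $1/\theta(p)$. Given $W$ and $X'$, the expectation of $F_a(X_{L_i})$ is the number of members of $\cT_a$ open in $X'$. Jensen's inequality and~\eqref{eq:lift} therefore give
\[
\E F_a(X_{L_i})^\eps\leq\E R(\nd_a\cup X'')^\eps,
\]
where $X''$ contains each node at $p$ independently with probability $\pi_i(p)$. Also,
\[
\sum_{a\in G}\pi_i(r_a)\,\E R(\nd_a\cup X'')^\eps=\E R(X'')^{1+\eps}.
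\]
We bound the right-hand side by Lemmas~\ref{lem:compare} and~\ref{lem:moment}, with $\rho=1+\eps$, $\eta=1/\log n$ and $c_{r_a}=\pi_i(r_a)^{1/\rho}$. Since $\eta^{-\eps}=e$, both cases of the definition give $\gamma_p\ll\pi_i(p)$. Hence, by~\eqref{eq:mertens},
\[
\E R(X'')^{1+\eps}\leq e^{O(L_i\sigma)}\sum_{a\in G}\pi_i(r_a).
\]
The numbers $\pi_i(r_a)$ with $a\in G$ agree up to a factor $e$, and so
\[
\sum_{a\in G}\E F_a(X_{L_i})^\eps\leq|G|\,e^{O(L_i\sigma)}.
\]
On average, the $O$-term in Proposition~\ref{prop:sieve} is therefore
\[
\ll\Lambda^{-1}+e^{-B\sigma\log\sigma+O(\sigma\log\sigma)}+2^{-\sigma^3}e^{O(\sigma^2)}.
\]
This is $O(e^{-\sigma\log\sigma})$ once $B$ is large enough. Finally, $2|\cT_a|/n\leq2(\log n)^{-7}$. Both errors are $o((\log n)^{-6})$, so the lemma follows from~\eqref{eq:main} on summing over the groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
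The statement is trivial for bounded $n$. For large $n$, let $U$ be the union of the progressions. The function $\sum_a\one_{P_a^*}$ is supported on $U$, so the Cauchy--Schwarz inequality gives
\[
\Big(\E\sum_a|P_a^*|\Big)^2\leq|U|\;\E\sum_{a,b}|P_a^*\cap P_b^*|.
\]
By Lemmas~\ref{lem:overlap} and~\ref{lem:size}, $|U|\geq N\ell(\log n)^{-O(B)}$. Since $N\gg n/(\log n)^7$ and $B$ is absolute, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

We use progressions $\{d,2d,\dots,\ell d\}$. As in the extremal examples for GCD sums~\cite{BT,HM}, the differences will have many more prime factors than typical integers. Keep $\sigma=\log\log n$, and put
\[
\lambda=\exp\sqrt{\sigma\log\sigma},\qquad z=n^{1/(\lambda\sigma)}.
\]
Let $\mathcal R$ be the set of primes in $(2\lambda,z]$, and let $Z=Z_\pi$ with $\pi(p)=\lambda/p$ on $\mathcal R$. For $d$ composed of these primes and $\tau>0$, put
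\[
\phi(d)=\PP(Z=d)=\phi(1)\frac{\lambda^{\Omega(d)}}d,\qquad D_\tau=\{d:\phi(d)>\tau\}.
\]
Then $\int_0^\infty|D_\tau|\,d\tau=1$, and $|D_\tau|\leq n$ for $\tau\geq1/n$. Moreover,
\[
\E\log\frac1{\phi(Z)}\leq\log\frac1{\phi(1)}+\E\log Z\ll\lambda\sigma+\lambda\log z=o(\log n).
\]
By Markov's inequality, it follows that
\begin{equation}\label{eq:layers}
\int_{1/n}^\infty|D_\tau|\,d\tau=\E\Big(1-\frac1{n\phi(Z)}\Big)_+=1-o(1).
\end{equation}

Let $J=\{1,\dots,\ell\}$. Write each $j\in J$ as $sr$, where $s$ is composed of primes in $\mathcal R$ and $r$ has no prime factor in $\mathcal R$. We have
\[
\sum_{j\in J}2^{\Omega(s)}\leq\ell\prod_{p\in\mathcal R}\Big(1+\frac1{p-2}\Big)\ll\ell\log n,
\]
so only $O(\ell/\log n)$ values of $j$ have $\Omega(s)>3\sigma$. For all others, $s\leq z^{3\sigma}\leq\sqrt n$.

For $2^i\leq\sqrt n$, let $S_{i,t}$ be the set of $s\in[2^i,2^{i+1})$ that are products of exactly $t$ primes of $\mathcal R$, counted with multiplicity. The upper bound sieve~\cite[Theorem~2.2]{HRi} shows that, for $x\geq z$, there are $O(x\log\lambda/\log z)$ integers $r\leq x$ with no prime factor in $\mathcal R$. Hence
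\begin{equation}\label{eq:product}
|D_\tau\cdot J|\ll\frac{\ell\,|D_\tau|}{\log n}+\frac{\ell\log\lambda}{\log z}\sum_{i,t}2^{-i}|D_\tau\cdot S_{i,t}|.
\end{equation}
For $s\in S_{i,t}$, we have $\phi(d)\leq2^{i+1}\lambda^{-t}\phi(ds)$. Therefore
\[
\int_0^\infty|D_\tau\cdot S_{i,t}|\,d\tau=\sum_k\ \max_{s\in S_{i,t},\,s\mid k}\phi(k/s)\leq\min\{|S_{i,t}|,\,2^{i+1}\lambda^{-t}\}.
\]
There are $O(\log n)$ values of $i$, and $\sum_i2^{-i}|S_{i,t}|\leq2(\sum_{p\in\mathcal R}1/p)^t\leq2\sigma^t$. So the integral of the double sum in~\eqref{eq:product} is
\[
\ll\sum_{t\geq0}\min\{\sigma^t,\lambda^{-t}\log n\}\ll\sigma^{\sigma/\log\lambda}=\lambda.
\]

Comparing with~\eqref{eq:layers}, we find $\tau\geq1/n$ such that $D=D_\tau$ is non-empty and
\[
|D\cdot J|\ll|D|\,\ell\,\frac{\lambda^2\sigma\log\lambda}{\log n}.
\]
Take $\lceil n/|D|\rceil$ dilates of $D$ by distinct primes larger than $z$. They are disjoint, and together they contain between $n$ and $2n$ differences. Keeping $n$ of these gives $u_\ell(n)\leq n\ell\lambda^3/\log n$ for large $n$, as required.\qed

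\appendix

\section{Proof of Lemma~\ref{lem:moment}}\label{sec:moment}

Put $r=\rho-\eta\in[1,2]$. The map $c\mapsto\sum_{d\mid Z_\pi}c_d\pi(d)^{-1/\rho}$ is a tensor product of positive operators, one for each prime. Since $r\leq\rho$, Minkowski's inequality shows that its norm from $\ell^r$ to $L^\rho$ is at most the product of their norms. By H\"older's inequality, $\|c\|_r^\rho\leq n^\eta\|c\|_\rho^\rho$. It therefore suffices to treat a single prime.

Write $\pi=\pi(p)$ and $s=\pi^{1/\rho}\leq2^{-1/2}$. Let $(f_v)_{v\geq0}$ be non-negative with $\|f\|_r=1$, and define $g_v=f_v+sg_{v-1}$, with $g_{-1}=0$. The valuation of $Z_\pi$ equals $v$ with probability $(1-\pi)\pi^v$. So the $\rho$th moment of the image of $f$ is $(1-\pi)\|g\|_\rho^\rho$, and we must show that $\|g\|_\rho^\rho\leq e^{O(\gamma_p)}$. Clearly $\|g\|_\rho\leq(1-s)^{-1}$, which settles the case $s>\eta^3$.

Suppose that $s\leq\eta^3$. Let $f_{v_0}$ be a largest entry of $f$, and let $t\leq1$ be the $\ell^\rho$ norm of the other entries. Then $\|g\|_\rho\leq2$, and the entries of $g$ with $v\neq v_0$ have $\ell^\rho$ norm at most $t+2s$. The mean value theorem and H\"older's inequality, with the term $v=v_0$ treated separately, give
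\[
\|g\|_\rho^\rho-\|f\|_\rho^\rho\leq\rho s\sum_vg_{v-1}g_v^{\rho-1}\leq8s(t+2s)^{\rho-1}.
\]
Put $M=1+144/(\eta\log(1/s))$. If $t\leq Ms$, the right-hand side is at most $24\pi M^{\rho-1}\ll\gamma_p$. Since $\|f\|_\rho\leq1$, this is the required bound.

Now let $t>Ms$. For $v\neq v_0$, we have $f_v\leq\min\{t,2^{-1/2}\}$, and hence
\[
f_v^r\geq f_v^\rho\Big(1+\frac\eta3\log\frac2t\Big).
\]
Also $f_{v_0}^r\geq f_{v_0}^\rho$. Summing over $v$ and using $\|f\|_r=1$, we obtain
\[
\|g\|_\rho^\rho\leq1-\frac\eta3\,t^\rho\log\frac2t+24s\,t^{\rho-1}.
\]
This is at most $1$ provided that $t\log(2/t)\geq72s/\eta$. For $t\leq\sqrt s$, the condition follows from $t>Ms$. For $t>\sqrt s$, it follows from $\sqrt s\leq\eta^{3/2}\leq\eta/300$. This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AEM} C. Aistleitner, D. El-Baz and M. Munsch, Difference sets and the metric theory of small gaps, \emph{Int. Math. Res. Not.} (2023).

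\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021).

\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, Sommes de G\'al et applications, \emph{Proc. London Math. Soc.} 119 (2019).

\bibitem{CK} K. Chen and S. Korsky, Improved bounds for distinct multiples in intervals, arXiv:2607.26450 (2026).

\bibitem{Ford} K. Ford, The distribution of integers with a divisor in a given interval, \emph{Ann. of Math.} 168 (2008).

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021).

\bibitem{GP} S. Gilboa and R. Pinchasi, On the union of arithmetic progressions, \emph{SIAM J. Discrete Math.} 28 (2014); arXiv:1310.4348.

\bibitem{GR} B. Green and I. Z. Ruzsa, On the arithmetic Kakeya conjecture of Katz and Tao, \emph{Period. Math. Hungar.} 78 (2019); arXiv:1712.02108.

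\bibitem{HRi} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{HR} H. Halberstam and K. F. Roth, \emph{Sequences}, Clarendon Press, 1966.

\bibitem{HLV} E. Haramaty, C. H. Lee and E. Viola, Bounded independence plus noise fools products, \emph{SIAM J. Comput.} 47 (2018).

\bibitem{HM} M. Hauke-Treuer and M. Munsch, Diophantine approximation with restricted denominators, metric gaps, and GCD sums of rough numbers, arXiv:2611.41149 (2026).

\bibitem{Ho} B. S. Ho, preprint on Erd\H os Problem 202 (2026), \url{https://boonsuan.github.io/erdos202.pdf}.

\bibitem{LR} M. Lewko and M. Radziwi\l\l, Refinements of G\'al's theorem and applications, \emph{Adv. Math.} 305 (2017).

\end{thebibliography}

\end{document}
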